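\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\col}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\begin{document}
\title[Multipliers and the Hahn--Banach theorem]{Actions on operator
spaces, and the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Paulsen showed that actions on an operator space $X$ are
implemented by the diagonal corners of the injective envelope of the
operator system of $X$. We give an elementary proof, which covers their
multiplication theorem, the oplication theorem and the resulting
description of operator bimodules. The hard step, representing an abstract
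action on Hilbert space, is reduced to the triangle inequality and one
scalar Hahn--Banach separation. This step alone yields the
Blecher--Ruan--Sinclair theorem and the Blecher--Effros--Zarikian criterion
for multipliers, with no use of injectivity or of dilation theory.
\end{abstract}

\maketitle

\section{Introduction.}

The central result of Blecher and Paulsen's paper \cite{BP} is that all
actions on an operator space $X$ are given by multiplication in a single
C$^*$-algebra $I(\Sy(X))$. They prove it for concrete actions (the
`multiplication theorem', \cite[Theorem 1.7]{BP}), and then for abstract
ones (the `oplication theorem' of \cite{Bsh} and its bimodule form,
\cite[Theorems 2.1 and 2.2]{BP}). Our purpose is to give a simpler proof of
these statements, which are contained in Theorems \ref{main} and \ref{bimod}
below. The new ingredient is Lemma \ref{state}. For general background see
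\cite{P,BLM}.

We first recall what $I(\Sy(X))$ is. Throughout, $X$ is a nonzero operator
space. Choose a completely isometric embedding $X \subset B(K,H)$, and
regard $X$ as the 1-2 corner of the operator system
$$ \Sy(X) = \begin{bmatrix} \Co I_H & X \\ X^* & \Co I_K \end{bmatrix}
\subset B(H \oplus K) . $$
Hamana \cite{Ham} showed that there is a unital completely positive
idempotent map $\Phi$ on $B(H \oplus K)$ which fixes $\Sy(X)$, and whose
range $I(\Sy(X))$ is {\em rigid}: a unital completely positive map of
$I(\Sy(X))$ into itself which fixes $\Sy(X)$ is the identity. By Choi and
Effros \cite{CE}, this range is a C$^*$-algebra with its given involution and
matrix norms, and with the product
$$ r \cdot s = \Phi(rs) . $$
The choice of embedding and of $\Phi$ is immaterial, in that any two choices
give C$^*$-algebras which are $*$-isomorphic by a map matching up the copies
of $\Sy(X)$ (see \cite[Lemma 8.1 and Chapter 15]{P}). These facts, which go
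into the definition of $I(\Sy(X))$, are all that we assume about injective
envelopes.

Put $p = I_H \oplus 0$ and $q = 0 \oplus I_K$, and let $I_{11}$ and $I_{22}$
be the corresponding diagonal corners of $I(\Sy(X))$. As in \cite{BP}, set
$$ IM_l(X) = \{ t \in I_{11} : t \cdot X \subset X \} , \qquad
IM_l^*(X) = IM_l(X) \cap IM_l(X)^* , $$
and define $IM_r(X)$ and $IM_r^*(X)$ inside $I_{22}$ symmetrically.

The product above is associative because of the Choi--Effros identities
\begin{equation} \label{ce}
\Phi(b) \cdot r = \Phi(br) , \qquad r \cdot \Phi(b) = \Phi(rb) ,
\end{equation}
for $b \in B(H \oplus K)$ and $r \in I(\Sy(X))$. We recall the reason for
these. By the Kadison--Schwarz inequality, the sesquilinear map
$[a,b] = \Phi\bigl(\Phi(a^*b) - \Phi(a)^*\Phi(b)\bigr)$ satisfies
$[a,a] \geq 0$. Also $[r,r] = 0$. Composing with states and using the
Cauchy--Schwarz inequality gives $[b^*,r] = 0$. This is the first identity,
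and the second follows by taking adjoints.

The uniqueness assertions will come from the next fact. It is
\cite[Corollary 1.3]{BP}, which is obtained there through a study of
essential ideals. Here is a direct argument.

\begin{lemma} \label{uniq}
If $t \in I_{11}$ and $t \cdot X = 0$, then $t = 0$.
\end{lemma}

\begin{proof}
All products in this proof are taken in $I(\Sy(X))$. Assume that
$\|t\| \leq 1$ and put $s = (1 - t^*t)^{1/2}$. Then $sq = q = qs$, and
$sx = x = xs$ for $x \in X$. Pick $x_0 \in X$ of norm one, and a state
$\omega$ with $\omega(x_0x_0^*) = 1$. Since $x_0x_0^* \leq p$ we have
$\omega(q) = 0$, so that $\omega$ vanishes on $X = Xq$. Thus the unital
completely positive map $a \mapsto sas + \omega(a)t^*t$ fixes $q$ and $X$,
and hence $\Sy(X)$. By rigidity it fixes $x_0x_0^*$, which says that
$t^*t = 0$.
\end{proof}

We turn to actions. Let $Y$ be an operator space. A bilinear map
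$\circ : Y \times X \to X$ is extended to matrices by
$(y \circ x)_{ij} = \sum_k y_{ik} \circ x_{kj}$.

\begin{definition}
We call $\circ$ {\em column contractive} if
\begin{equation} \label{cc}
\left\| \col{y \circ x}{w} \right\| \leq \left\| \col{x}{w} \right\|
\end{equation}
for all $k,m,n$, all $y \in M_m(Y)$ with $\|y\| \leq 1$, and all
$x \in M_{m,n}(X)$ and $w \in M_{k,n}(X)$.
\end{definition}

For a single map this condition is due to Blecher, Effros and Zarikian
\cite{BEZ}, who were inspired by work of W.~Werner. Blecher pointed out its
relevance to actions without an identity \cite[Theorem 1.11 and the remark
following it]{Bdual}. It covers both kinds of action considered in \cite{BP}:
\begin{itemize}
\item [(a)] A {\em concrete action}, or the left half of a `multiplication
situation', is given by the operator product when $X \subset B(K,H)$,
$Y \subset B(H)$ and $YX \subset X$. Here the first column in (\ref{cc})
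is obtained from the second by multiplying by the contraction $y \oplus I$.
\item [(b)] An {\em oplication} is a bilinear map with
$\|y \circ x\| \leq \|y\| \|x\|$ for all $n$, $y \in M_n(Y)$ and
$x \in M_n(X)$, such that some $e \in Y$ with $\|e\| \leq 1$ acts as the
identity on $X$. Padding with zeros gives the same inequality for
rectangular $x$, and (\ref{cc}) follows on applying
$y \oplus e \oplus \cdots \oplus e$.
\end{itemize}

For the next two results, regard $X$ as a subspace of any unital
C$^*$-algebra $C$, and write $|x|^2 = x^*x \in M_n(C)$ for
$x \in M_{m,n}(X)$. By the C$^*$-identity, (\ref{cc}) reads
\begin{equation} \label{sq}
\bigl\| \, |y \circ x|^2 + |w|^2 \bigr\| \leq
\bigl\| \, |x|^2 + |w|^2 \bigr\| .
\end{equation}
We would like to cancel $|w|^2$ and conclude that
$|y \circ x|^2 \leq |x|^2$. In an arbitrary $C$ this is too much to ask, but
it does hold when tested against enough states to norm $X$.

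\begin{lemma} \label{state}
Let $\circ$ be column contractive, and let $w \in M_n(X)$ have norm one. Then
there is a state $\varphi$ on $M_n(C)$ with $\varphi(|w|^2) = 1$ such that
$$ \varphi(|y \circ x|^2) \leq \|y\|^2 \varphi(|x|^2) $$
for all $m$, $y \in M_m(Y)$ and $x \in M_{m,n}(X)$.
\end{lemma}

\begin{proof}
Let $D$ be the set of all differences $|x|^2 - |y \circ x|^2$, with $m,x,y$ as
in the statement and $\|y\| \leq 1$. This is a convex cone: we may rescale
$x$, and we may add two differences by stacking the $x$'s and taking the
direct sum of the $y$'s. Put $g = |w|^2$. We claim that $\|g + d\| \geq 1$
for every $d \in D$.

Write $d = a - b$, where $a = |x|^2$ and $b = |y \circ x|^2$. Applying
(\ref{sq}) with a stack of $k$ copies of $w$ (with a zero matrix if $k = 0$)
gives $\|b + kg\| \leq \|a + kg\|$. Hence
$$ \|a + (k+1)g\| \leq \|g + d\| + \|b + kg\|
\leq \|g + d\| + \|a + kg\| . $$
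By induction, $k - \|a\| \leq \|a + kg\| \leq k\|g + d\| + \|a\|$. Dividing by
$k$ and letting $k \to \infty$ proves the claim.

Thus the convex set $g + D$ misses the open unit ball of the real Banach
space $M_n(C)_{sa}$. By the Hahn--Banach theorem there is a functional
$\varphi$ of norm one on this space with $\varphi \geq 1$ on $g + D$. Since
$0 \in D$ we get $\varphi(g) = 1$, and therefore $\varphi \geq 0$ on $D$.
Finally $\|2g - 1\| \leq 1$, so $2 - \varphi(1) \leq 1$. Hence
$\varphi(1) = 1 = \|\varphi\|$, and the complexification of $\varphi$ is the
desired state.
\end{proof}

\begin{proposition} \label{rep}
If $\circ$ is column contractive, then there are Hilbert spaces $H, K$, a
complete isometry $\sigma : X \to B(K,H)$, and a complete contraction
$\rho : Y \to B(H)$, with
$$ \rho(y)\sigma(x) = \sigma(y \circ x) \qquad (y \in Y, \; x \in X) , $$
and such that $\sigma(X)K$ has dense span in $H$.
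\end{proposition}

\begin{proof}
Let $w$ and $\varphi$ be as in Lemma \ref{state}. The formula
$\langle u,v \rangle = \varphi(v^*u)$ defines a semi-inner product on each of
the spaces of rows $M_{1,n}(\Co)$ and $M_{1,n}(X)$. Let $K_w$ and $H_w$ be
the associated Hilbert spaces. An $m$-tuple of rows is an $m \times n$ matrix
$u$, and its squared norm in $K_w^m$ or $H_w^m$ is $\varphi(|u|^2)$. Define
$$ \sigma_w(x)\lambda = x\lambda , \qquad \rho_w(y)z = y \circ z , $$
for rows $\lambda$ over $\Co$ and $z$ over $X$. If $x \in M_m(X)$,
$y \in M_m(Y)$, $\lambda \in M_{m,n}(\Co)$ and $z \in M_{m,n}(X)$, then
$$ \varphi(|x\lambda|^2) \leq \|x\|^2 \varphi(|\lambda|^2) , \qquad
\varphi(|y \circ z|^2) \leq \|y\|^2 \varphi(|z|^2) . $$
So $\sigma_w : X \to B(K_w,H_w)$ and $\rho_w : Y \to B(H_w)$ are well defined
complete contractions. Plainly $\rho_w(y)\sigma_w(x) = \sigma_w(y \circ x)$,
and the rows $x\lambda$ span $M_{1,n}(X)$. The identity matrix $I_n$ is a unit
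vector of $K_w^n$, and $[\sigma_w(w_{ij})]$ sends it to the unit vector $w$
of $H_w^n$. Thus $\|[\sigma_w(w_{ij})]\| = 1$. Now take the direct sum over
all $n$ and $w$.
\end{proof}

Here is the theorem of Blecher and Paulsen, in its concrete and abstract
forms together.

\begin{theorem} \label{main}
Let $\circ : Y \times X \to X$ be a concrete action, an oplication, or any
other column contractive bilinear map.
\begin{itemize}
\item [(i)] There is a unique linear complete contraction
$\theta : Y \to IM_l(X)$ with $\theta(y) \cdot x = y \circ x$ for all
$y \in Y$ and $x \in X$.
\item [(ii)] If $e \in Y$ acts as the identity on $X$, then $\theta(e) = p$.
If $Y$ is an algebra, then $\theta$ is multiplicative exactly when $\circ$ is
a module action.
\item [(iii)] Suppose that $Y$ is a selfadjoint subspace of $B(H)$ acting
concretely, or an operator system (for example a unital C$^*$-algebra) whose
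unit acts as the identity. Then $\theta$ is $*$-linear and completely
positive, and $\theta(Y) \subset IM_l^*(X)$.
\end{itemize}
The same statements hold for right actions, with $IM_r(X)$, $IM_r^*(X)$
and $q$.
\end{theorem}

\begin{proof}
(i): By Proposition \ref{rep} we may assume that $X \subset B(K,H)$ and that
$y \circ x = \rho(y)x$, for a complete contraction $\rho : Y \to B(H)$. (For a
concrete action the proposition is not needed, and we let $\rho$ be the
inclusion.) Construct $I(\Sy(X))$ from this embedding, and put
$$ \theta(y) = \Phi(\rho(y) \oplus 0) . $$
This is a complete contraction. By (\ref{ce}) we have
$p \cdot \theta(y) = \theta(y) = \theta(y) \cdot p$, and
$$ \theta(y) \cdot x = \Phi\bigl((\rho(y) \oplus 0)\,x\bigr)
= \Phi(y \circ x) = y \circ x . $$
So $\theta(y) \in IM_l(X)$. Uniqueness is Lemma \ref{uniq}.

(ii): Apply Lemma \ref{uniq} to $\theta(e) - p$, and to
$\theta(yy') - \theta(y) \cdot \theta(y')$, which sends $x$ to
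$(yy') \circ x - y \circ (y' \circ x)$.

(iii): In the first case $\theta(y) = \Phi(y \oplus 0)$. In the second,
$\theta$ is a unital complete contraction from an operator system into the
C$^*$-algebra $I_{11}$. Either way it is $*$-linear and completely positive,
and $\theta(y)^* = \theta(y^*) \in IM_l(X)$.

A right action of $Z$ on $X$ gives a left action
$z^* \circ x^* = (x \circ z)^*$ of the space of adjoints $Z^*$ on $X^*$.
Exchanging $H$ and $K$ identifies $\Sy(X^*)$ with $\Sy(X)$ and swaps the
diagonal corners. The required map is then $z \mapsto \theta(z^*)^*$.
\end{proof}

\vspace{3 mm}

Let us compare this with the earlier proofs. In \cite{BP} the concrete case
rests on the universal property of the C$^*$-envelope, an extension argument,
and Choi's lemma on bimodule maps. The abstract case is reduced to it by a
method of Le Merdy, in which the multilinear Stinespring theorem is applied
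infinitely often and an inner product is obtained in the limit.

The shortest route previously known to us goes through Paulsen's proof of the
criterion of \cite{BEZ}; see \cite[Chapter 16]{P},
\cite[\S\S 4.5--4.6]{BLM} and \cite[Theorem 1.10]{Bdual}. Write
$C_n(X) = M_{n,1}(X)$. One first identifies $I(\Sy(C_2(X)))$ with an algebra
of $3 \times 3$ matrices built from the corners of $I(\Sy(X))$. The action of
a single contraction $y \in Y$ is then made into a completely positive map and
extended to this algebra, where rigidity and Choi's lemma produce
$\theta(y)$. Complete contractivity of $\theta$ is a further step, for which
one applies the criterion to $C_n(X)$ and identifies the multipliers of
$C_n(X)$ with matrices of multipliers of $X$. None of these steps occurs
above. We extend no completely positive map and compute no second envelope,
and one state takes care of all matrices over $Y$ at once. The envelope
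enters the existence proof only in the last two displayed formulas.

Apart from Lemma \ref{state}, whose proof we have not seen elsewhere, the
existence argument is assembled from known ideas. The inequality
$|Tx|^2 \leq |x|^2$, taken in the noncommutative Shilov boundary, underlies
Blecher's `order bounded' operators \cite{Bsh}. Hilbert spaces of rows are
used as in Proposition \ref{rep} by Effros and Ruan \cite{ER} to prove Ruan's
theorem, and $\rho$ is given by the same formula as in Le Merdy's method.
The appeal to (\ref{ce}) is the computation by which Hamana \cite{Ham}
constructs the C$^*$-envelope. The iteration in the lemma itself is a
cancellation trick of a familiar kind, as in \cite{Rad}. For function modules,
a different argument of Hahn--Banach type, using Pietsch factorization, appears
in \cite{BLMf}.

\section{Applications.}

Let $A$ and $B$ be unital operator algebras. An {\em operator $A$-$B$-bimodule}
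is an operator space and $A$-$B$-bimodule on which the two units act as the
identity, with $\|ax\| \leq \|a\|\|x\|$ and $\|xb\| \leq \|x\|\|b\|$ for all
matrices $a, x, b$. The following is \cite[Theorem 2.2]{BP}. The equivalence
of (i) and (ii) is the Christensen--Effros--Sinclair theorem \cite{CES}, which
is an input to the proof there and a consequence here.

\begin{theorem} \label{bimod}
Let the operator space $X$ be an $A$-$B$-bimodule on which the units act as
the identity. The following are equivalent:
\begin{itemize}
\item [(i)] $X$ is an operator $A$-$B$-bimodule.
\item [(ii)] For some Hilbert spaces $H, K$ there are a complete isometry
$\sigma : X \to B(K,H)$, and unital completely contractive homomorphisms
$\theta : A \to B(H)$ and $\pi : B \to B(K)$, with
$\sigma(axb) = \theta(a)\sigma(x)\pi(b)$ for all $a,x,b$.
\item [(iii)] There is a unique pair of unital completely contractive
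homomorphisms $\theta : A \to IM_l(X)$ and $\pi : B \to IM_r(X)$ with
$axb = \theta(a) \cdot x \cdot \pi(b)$ for all $a,x,b$.
\end{itemize}
\end{theorem}

\begin{proof}
Given (i), apply Theorem \ref{main} to each of the two actions. This gives
(iii), the uniqueness being seen by setting $b = 1$ or $a = 1$. Given (iii),
represent $I(\Sy(X))$ faithfully and let $H$ and $K$ be the ranges of $p$ and
$q$. This gives (ii), which clearly implies (i).
\end{proof}

In particular, the formula in (iii) extends the bimodule action to the whole
corner $p \cdot I(\Sy(X)) \cdot q$, which is Hamana's model for the injective
envelope of $X$.

In \cite[\S 2]{BP} the target of $\theta$ is not $IM_l(X)$ but the algebra
$M_l(X)$ of \cite{Bsh}. For completeness we check that this makes no
difference (compare \cite[Theorem 1.9(i)]{BP}). By definition, $M_l(X)$
consists of those left multipliers of the C$^*$-algebra $\E \subset I_{11}$
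generated by $X \cdot X^*$ which carry $X$ into $X$. Represent $I(\Sy(X))$
faithfully on $H \oplus K$ as in the last proof, and let $H_0$ be the closed
span of $XK$. Then $\E$ acts faithfully and nondegenerately on $H_0$, so its
left multipliers are the $S \in B(H_0)$ with $S\E \subset \E$. This inclusion
is automatic when $SX \subset X$. Thus
$$ M_l(X) = \{ S \in B(H_0) : SX \subset X \} , $$
and the C$^*$-algebra $\mathbb{B}_l(X)$ of \cite{Bsh} is
$M_l(X) \cap M_l(X)^*$.

\begin{corollary}
Restriction to $H_0$ is a completely isometric isomorphism of $IM_l(X)$ onto
$M_l(X)$. It preserves the action on $X$, and carries $IM_l^*(X)$ onto
$\mathbb{B}_l(X)$. Similarly for right multipliers.
\end{corollary}

\begin{proof}
Elements of $IM_l(X)$ leave $H_0$ invariant, so restriction is a completely
contractive homomorphism into $M_l(X)$. Theorem \ref{main}, applied to the
concrete action of $M_l(X)$, gives a complete contraction in the other
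direction. Both maps preserve the action on $X$, and an element of either
algebra is determined by this action. Hence they are mutually inverse. Since
$H_0$ reduces $IM_l^*(X)$, restriction takes this algebra into
$\mathbb{B}_l(X)$. It is onto by Theorem \ref{main}(iii).
\end{proof}

Our last two applications use only Lemma \ref{state} and Proposition
\ref{rep}. Their proofs therefore involve neither injectivity nor completely
positive maps.

\begin{corollary}[Blecher--Ruan--Sinclair \cite{BRS}]
Let $A$ be an operator space and an algebra with a unit of norm one, such that
$\|ab\| \leq \|a\|\|b\|$ for all $n$ and $a,b \in M_n(A)$. Then there is a
unital completely isometric homomorphism of $A$ into some $B(H)$.
\end{corollary}

\begin{proof}
The product is an oplication of $A$ on itself. Take $\sigma$ and $\rho$ from
Proposition \ref{rep}. Since $\rho(a)\sigma(b) = \sigma(ab)$ and $\sigma(A)K$
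has dense span, $\rho$ is a unital homomorphism. It is completely isometric
because it is completely contractive and $\sigma(a) = \rho(a)\sigma(1)$.
\end{proof}

\begin{corollary}[Blecher--Effros--Zarikian \cite{BEZ}]
For a linear map $T : X \to X$, the map $T \oplus Id$ is completely
contractive on $C_2(X)$ if and only if there are a complete isometry
$\sigma : X \to B(K,H)$ and a contraction $S \in B(H)$ with
$\sigma(Tx) = S\sigma(x)$ for all $x \in X$.
\end{corollary}

\begin{proof}
After permuting rows and padding with zeros, complete contractivity of
$T \oplus Id$ says that
$$ \left\| \col{Tx}{w} \right\| \leq \left\| \col{x}{w} \right\| $$
for all $x \in M_{m,n}(X)$ and $w \in M_{k,n}(X)$, with $T$ applied entrywise.
This clearly holds if $\sigma$ and $S$ exist. Conversely, suppose that it
holds. Multiplying $Tx$ on the left by a contractive scalar matrix does not
increase the left side. So the action $\lambda \circ x = \lambda Tx$ of
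$Y = \Co$ is column contractive, and we take $S = \rho(1)$ in Proposition
\ref{rep}.
\end{proof}

\end{document}
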